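\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{Real zeroes of random polynomials:\\ the sharp bound for exchangeable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
S\"oze proved that a random polynomial of degree $n$ with exchangeable real coefficients has, on average, $O(\log n)$ non-zero real zeroes. We show that the largest possible value of this average is $2\log n+O(1)$. No independence, symmetry or moment assumption is made. The proof reduces the problem to sign changes of integrated compound Poisson processes, and then bounds the positive and the negative zeroes jointly, by an inequality for characteristic exponents.
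\end{abstract}

\section{The sharp bound on the expected number of real zeroes}

Let $N^*(P)$ be the number of zeroes of a polynomial $P\ne0$ in $\bR\setminus\{0\}$, with multiplicities. The letters $C,c$ stand for positive absolute constants, possibly different at each occurrence.

\begin{theorem}\label{main}
Let $n\ge2$, let $u\in\bR^{n+1}\setminus\{0\}$, and put $P(x)=\sum_{k=0}^nu_{\pi(k)}x^k$, where $\pi$ is a uniform random permutation of $\{0,\dots,n\}$. Then
\[
\bE[N^*(P)]\le 2\log n+C .
\]
For every $n$ there is a vector $u$ for which $\bE[N^*(P)]\ge2\log n-1$.
\end{theorem}

\begin{corollary}\label{cor}
If $P(x)=\sum_{k=0}^n\la_kx^k$ has exchangeable real coefficients, then $\bE[N^*(P)\one_{\{P\ne0\}}]\le2\log n+C$. Up to the value of $C$, this is best possible even for i.i.d.\ coefficients.
\end{corollary}

\begin{proof}
Given their multiset, the coefficients are in uniformly random order, so Theorem~\ref{main} applies. The i.i.d.\ example is in Section~\ref{s:lower}.
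\end{proof}

The bound $C\log n$, with an unspecified constant, is the main theorem of S\"oze~\cite{S2}. It answered a question attributed to Shepp; see~\cite{S1} for the history. Do, Nguyen, Phan, Tran and Vu~\cite{DNPTV} later obtained bounds of the same order for the derivatives of $P$, under a condition on $u$. For particular i.i.d.\ laws the mean is known to be asymptotic to $\kappa\log n$, with $\kappa=2/\pi$ in the Gaussian case~\cite{Kac}, and with $\kappa\le1$ for symmetric stable laws~\cite{LS} and for some laws with logarithmic tails~\cite{SF}. Our extremal laws depend on $n$. We do not determine the best constant for a law that stays fixed as $n\to\infty$.

The upper bound rests on two lemmas, in which $n$ is assumed large. Let $r$ be a large absolute integer, chosen in Claim~\ref{mono}. Suppose that $u_0,\dots,u_n$ are linearly independent over $\mathbb Q$. Let $\xi_0,\xi_1,\dots$ be independent uniform samples from $\{u_0,\dots,u_n\}$, let $\Gamma_0<\Gamma_1<\cdots$ be an independent Poisson process of unit rate, and set
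\[
Y_+(t)=\sum_{j\ge0}\xi_j(t-\Gamma_j)_+^r,\qquad
Y_-(t)=\sum_{j\ge0}(\xi_{2j}-\xi_{2j+1})(t-2\Gamma_j)_+^r .
\]
Denote by $\cN_\pm$ the expected number of sign changes of $Y_\pm$ before an independent exponential time of mean $n$. The first lemma is the source of the constant in Theorem~\ref{main}.

\begin{lemma}\label{poisson}
$\cN_++\cN_-\le\log n+C$.
\end{lemma}

The second lemma links $Y_\pm$ to the polynomial. For $\om=\pm1$, define $Z_k=Z_k^\om$ by
\begin{equation}\label{Z}
\frac{(1+x)P(\om x)}{(1-x)^{r+1}}=\sum_{k\ge0}Z_kx^k .
\end{equation}

\begin{lemma}\label{transfer}
The expected number of sign changes of $Z^\om_0,\dots,Z^\om_n$ is at most $\cN_\om+C$.
\end{lemma}

We use two results from~\cite{S2}. The first, proved in Section~2.1 there, is that the expected multiplicity of $\pm1$ as a zero of $P$ is at most $C$. The second is Lemma~4 there: if $\sum_{i=1}^kw_i=0$, $\sum_{i=1}^kw_i^2=1$, and $\pi$ is a uniform permutation of $\{1,\dots,k\}$, then
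\begin{equation}\label{soze}
\bP\Bigl\{\Bigl|\sum_iw_i\pi(i)-y\Bigr|\le1\Bigr\}\le\frac Ck\,e^{-c|y|/k},\qquad y\in\bR .
\end{equation}

\section{Deduction of Theorem~\ref{main} from Lemmas~\ref{poisson} and~\ref{transfer}}

\subsection{The upper bound}
By Descartes' rule for power series, the number of zeroes of $P(\om x)$ in $(0,1)$ is at most the number of sign changes of $(Z_k)_{k\ge0}$. For $k\ge n$, $Z_k$ is a polynomial in $k$ of degree at most $r$, so the indices beyond $n$ add at most $r+1$ changes. The number of sign changes of $Z_0,\dots,Z_n$ is lower semicontinuous in $u$. In bounding its mean we may therefore assume that the $u_j$ are linearly independent over $\mathbb Q$.

The two lemmas now show that $P$ has on average at most $\log n+C$ zeroes with $0<|x|<1$. The same holds for $|x|>1$, because $x^nP(1/x)$ has the law of $P$. The points $\pm1$ contribute at most $C$. \qed

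\subsection{The lower bound}\label{s:lower}
Take $u_j=\pm\exp(-M^j)$ with independent fair signs and with $M=M(n)$ large, and write $\la_k=u_{\pi(k)}$. Suppose that $|\la_k|=\exp(-M^j)$ is a record from the left, that is, it exceeds all $|\la_i|$ with $i<k$. At $|x|=\exp(-M^{j+1/2})$, the earlier terms of $P$ have modulus at most $\exp(-M^{j+1})$ and the later ones at most $|x|^{k+1}$. So $\la_kx^k$ determines the sign of $P(x)$. A record from the right does the same at $|x|=\exp(M^{j+1/2})$.

If $V$ indices are records of either kind, we obtain on each half-line $V$ points at which the signs of $P$ are independent and fair. Hence
\[
\bE[N^*(P)]\ge\bE[V]-1=2\sum_{k=1}^{n+1}\frac1k-2>2\log n-1,
\]
and some fixed choice of signs does at least as well. The same argument applies to i.i.d.\ coefficients $\pm\exp(-M^J)$, with $J$ uniform on a set of positive integers so large that ties are negligible. \qed

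\medskip\noindent{\bf Remark.}
Dividing by $1-x$ before applying Descartes' rule is an idea of Bloch and P\'olya~\cite{BP}, and S\"oze~\cite{S2} divides by $(1-x)^2$. Records were used in~\cite{S1} to count the vertices of the Newton polygon. The relation between this polygon and the real zeroes, for very heavy tails, is studied in~\cite{KZ}.

\section{Integrated compound Poisson processes. Proof of Lemma~\ref{poisson}}

As in~\cite{LS,SF}, we write Kac's formula in terms of characteristic functions. Since $Y_-$ is symmetric, $\cN_-$ turns out to be at most $\frac12\log(n+1)$ minus a deficit. For $\cN_+$ we only get $\frac12\log(n+1)$ plus an excess. The main point is that the deficit pays for the excess.

\subsection{A Kac-type bound}
Let $Y=\sum_j\eta_j(t-s_j)_+^r$ be either of the two processes, and let $\nu$ be the intensity measure of its non-zero jumps $\eta_j$ per unit time. With $U$ uniform on $[0,1]$, put
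\[
\Psi(a)=\frac1n+\int\bE\bigl[1-e^{iaxU^r}\bigr]\,\nu(dx),\qquad
L=\log\frac{\Psi(\infty)}{\Psi(0)}\le\log(n+1).
\]
Given the sizes of the jumps before time $t$, the variables $U_j=1-s_j/t$ may be taken independent and uniform. We have
\[
A(t):=t^{-r}Y(t)=\sum\eta_jU_j^r,\qquad tA'(t)=\sum\eta_j\,r(U_j^{r-1}-U_j^r).
\]
Let $V\in(0,1]$ be independent of $U$, with $\bP\{V\le v\}=(1-\frac1r)v^{1/r}$ for $v<1$. A direct computation shows that $VU$ has the law of $U^r$, and that $\bE[V(1-U)\mid VU=x]=r(x^{1-1/r}-x)$. Consider therefore
\[
A=\sum\eta_jV_jU_j,\qquad B=\sum\eta_jV_j(1-U_j).
\]
Restrict the law of $(A,B)$ to the event that a jump has occurred before $t$, and integrate it against $e^{-t/n}dt/t$. This gives a measure $H$ of mass $L$, symmetric in $A$ and $B$. Kac's counting formula, Fatou's lemma and the conditional Jensen inequality give
\[
\cN\le\liminf_{h\to0}\frac1{2h}\int|B|\,\one_{\{|A|<h\}}\,dH .
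\]
Given the products $\eta_jV_j$, the sum $S=A+B$ is constant, and $A$ is symmetric and unimodal about $S/2$. Thus $A$ is a mixture of uniform variables on intervals $[\frac{S-D}2,\frac{S+D}2]$, $D>0$. For each of these, $\frac1{2h}\bE[|B|\one_{\{|A|<h\}}]$ and $\frac v2\,\bP\{|B|>v|A|\}$ are bounded by an absolute constant. As $h\to0$ and $v\to\infty$, both tend to $\frac{|S|}D(\one_{\{D>|S|\}}+\frac12\one_{\{D=|S|\}})$. Writing $Q=B/A$, we conclude that $\log|Q|$ is $H$-integrable and that
\begin{equation}\label{tail}
2\cN\le\lim_{v\to\infty}v\,H\{|Q|>v\}.
\end{equation}

Put $\ell(\eps)=\int\log|1+\eps Q|\,dH$. Since $\int_0^1e^{ix(as+b(1-s))}ds$ is the average of $e^{ixy}$ over $y$ between $b$ and $a$, Frullani's formula gives
\[
\int\bigl(1-\cos(aA+bB)\bigr)\,dH=\log|n\chi(a,b)|,\qquad
\chi(a,b)=\frac{a\Psi(a)-b\Psi(b)}{a-b},\quad \operatorname{Re}\chi\ge\frac1n .
\]
A second application of that formula shows that, for almost every $\eps$,
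\begin{equation}\label{ell}
\ell(\eps)=\int_0^\infty\log\Bigl|\frac{\chi(a,\eps a)}{\Psi(a)}\Bigr|\,\frac{da}a,
\qquad
\int_0^\infty\log\Bigl|\frac{\Psi(\eps a)}{\Psi(a)}\Bigr|\,\frac{da}a=L\log|\eps| .
\end{equation}
Next, $\int_\delta^\infty\log|1-\eps^2Q^2|\,\eps^{-2}d\eps=\delta^{-1}\int_0^{\delta|Q|}\log|\frac{1+v}{1-v}|\,dv$, and $\int_0^\infty\log|\frac{1+v}{1-v}|\frac{dv}v=\frac{\pi^2}2$. By~\eqref{tail} and Fatou's lemma, $\pi^2\cN$ is at most the lower limit of $\int_\delta^\infty(\ell(\eps)+\ell(-\eps))\eps^{-2}d\eps$ as $\delta\to0$. The symmetry of $H$ gives $\ell(1/\eps)=\ell(\eps)-L\log|\eps|$, and hence
\begin{equation}\label{F1}
\pi^2\cN\le2L+\liminf_{\delta\to0}\int_\delta^1(1+\eps^2)\bigl(\ell(\eps)+\ell(-\eps)\bigr)\frac{d\eps}{\eps^2}.
\end{equation}
The same symmetry yields
\begin{equation}\label{F2}
\int_0^1\bigl(\ell(\eps)-\ell(-\eps)\bigr)\frac{d\eps}\eps=\frac{\pi^2}4\int\operatorname{sgn}Q\,dH\le\frac{\pi^2}4L .
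\end{equation}

\subsection{The deficit and the excess}
From now on, $\Psi=F+iG=|\Psi|e^{i\vt}$ is the function attached to $Y_+$, and $R>0$ is the one attached to $Y_-$. Arguments are written as subscripts. We take $0<\eps<1$ and put
\[
b=\eps a,\qquad m=\frac{|\Psi_b|}{|\Psi_a|},\qquad\rho=\frac{R_b}{R_a},\qquad\Phi(x)=x-1-\log x\ge0 .
\]
For $Y_-$, the integrand of $\ell(\eps)+\ell(-\eps)$ in~\eqref{ell} is
\[
\log\frac{1-\eps^2\rho^2}{1-\eps^2}\le\frac{\eps^2(1-\rho^2)}{1-\eps^2}
=-\frac{\eps^2}{1-\eps^2}\bigl(\log\rho^2+\Phi(\rho^2)\bigr).
\]
As $\int_0^1\frac{1+\eps^2}{1-\eps^2}\log\frac1\eps\,d\eps=\frac{\pi^2}4-1$, we get from~\eqref{F1}
\begin{equation}\label{minus}
\pi^2\bigl(\cN_--\tfrac12\log(n+1)\bigr)\le-\int_0^\infty\!\!\int_0^1\frac{1+\eps^2}{1-\eps^2}\,\Phi(\rho^2)\,d\eps\,\frac{da}a .
\end{equation}

For $Y_+$, add to~\eqref{F1} twice the gap in~\eqref{F2}, and write $2L=-\iint\log m^2\,d\eps\,\frac{da}a$. This bounds $\pi^2(\cN_+-L/2)$ by the corresponding integral of
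\[
\frac{(1-\eps)^2\log W_1+(1+\eps)^2\log W_2}{2\eps^2}-\log m^2,\qquad
W_{1,2}=\frac{(F_a\mp\eps F_b)^2+(G_a-\eps G_b)^2}{(1\mp\eps)^2|\Psi_a|^2}.
\]
For $0\le t\le\eps$ we use $\log W_{1,2}\le(1\mp t)W_{1,2}-1-\log(1\mp t)$, together with
\[
-(1-\eps)^2\log(1-t)-(1+\eps)^2\log(1+t)\le-4\eps t+(1+\eps^2)t^2 .
\]
The last inequality holds because the second derivative of the left side is convex, and equals $2+2\eps^2$ at $t=0$ and $2$ at $t=\eps$. Taking $t=\eps v$, with $v=v(a,\eps)\in[0,1]$ at our disposal, we arrive at
\begin{gather}
\pi^2\bigl(\cN_+-\tfrac12\log(n+1)\bigr)\le\int_0^\infty\!\!\int_0^1J\,d\eps\,\frac{da}a,\label{plus}\\
J=\Phi(m^2)-\frac2\eps\,m\sin\vt_a\sin\vt_b-2v(1-m\cos\vt_a\cos\vt_b)+\frac{1+\eps^2}2\,v^2.\notag
\end{gather}
For the $v$ chosen below, this integral converges absolutely, by~\eqref{P4} and because $|\Psi|$ and $R$ are at least $1/n$.

\subsection{Properties of the exponents}
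The function $\phi_r(x)=\bE e^{ixU^r}$ satisfies $1-\operatorname{Re}\phi_r(x)\asymp\min(x^2,1)$, $\operatorname{Im}\phi_r(x)=\frac x{r+1}+O(|x|^3)$ and $|\phi_r(x)|\le C|x|^{-1/r}$. Integrating against the jump measures, whose masses are at most $1$, we obtain
\begin{gather}
F_b\ge c\eps^2F_a,\qquad R_b\ge c\eps^2R_a,\label{P1}\\
|\Psi_b-\eps\Psi_a|\le CF_a,\qquad\int_0^1|G_b-\eps G_a|\,\frac{d\eps}\eps\le CF_a,\label{P2}\\
\int_0^\infty\cE_a\frac{da}a\le C,\quad\text{where }\ \cE_a=|G_a|+\int_0^1\bigl(|\Psi_a-\Psi_b|+|R_a-R_b|\bigr)\log\frac e\eps\,d\eps.\label{P4}
\end{gather}
In the same way, the characteristic function $\phi$ of $\xi_0$ satisfies $|1-\phi(b)-i\eps(r+1)G_a|\le CF_a$. Since $R_a=\frac1n+\frac12\bE[1-|\phi(aU^r)|^2]$, it follows that
\begin{equation}\label{P3}
0\le F_a-R_a=\tfrac12\,\bE|1-\phi(aU^r)|^2\le C|\Psi_a|^2 .
\end{equation}

We also need $|\Psi|$ to be nearly increasing, and this is why $r$ must be large. The following claim is proved in Section~\ref{s:mono}.

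\begin{claim}\label{mono}
Let $E^2=(G_b-\eps G_a)^2/(1-\eps^2)$ and $K_a=\int_0^1(F_a-F_b)\,d\eps$. If $r$ exceeds an absolute constant, then $K_a\ge0$ and
\[
\sqrt{F_b^2+E^2}\le F_a+\tfrac16K_a\one_{\{\eps>1/3\}} .
\]
\end{claim}

Put $\kappa=K_a/(6|\Psi_a|)\le\frac16$. Since $G_b^2-G_a^2\le E^2$, the claim gives the upper bound in
\begin{equation}\label{m}
c\eps^3\le m\le1+\kappa\one_{\{\eps>1/3\}} .
\end{equation}
The lower bound follows from~\eqref{P1} and~\eqref{P2}.

\subsection{The range where the excess is bounded}
Take $v=0$ for the moment. By~\eqref{P2} and~\eqref{m}, as $\cos\vt_a\to0$ we have, uniformly in everything else,
\[
\int_0^1J\,d\eps\longrightarrow\int_0^1\Phi(\eps^2)\,d\eps-2=-\frac23 .
\]
Fix $c_0\in(0,1)$ such that this integral is negative whenever $\cos\vt_a<c_0$. Let $a_1$ be the first point at which $|\Psi|$ reaches a small constant, chosen so that~\eqref{P3} gives $F_a-R_a\le\frac12c_0|\Psi_a|$ for $a\le a_1$. Let $a_0$ be the last point of $[0,a_1]$ at which $\cos\vt\ge c_0$.

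We use $v=0$ for all $a>a_0$. The range $a_0<a\le a_1$ then makes a non-positive contribution to~\eqref{plus}. For $a>a_1$, \eqref{m} gives $|\Psi_a|\ge c$ and $\Phi(m^2)\le C|\Psi_a-\Psi_b|\log\frac e\eps$. So this range contributes at most $C\int\cE_a\frac{da}a+C(\int|G_a|\frac{da}a)^2\le C$.

\subsection{The range where the deficit pays for the excess}
For $a\le a_0$ take $v=(1-\rho)_+$. Put $\gamma_a=R_a/|\Psi_a|\le\cos\vt_a$ and $V_a=\Phi(\gamma_a^2)$. Using $\rho\gamma_a=m\gamma_b$, one checks that
\begin{align*}
\Phi(m^2)-\Phi(\rho^2)&=V_a-V_b+(m^2-1)(1-\gamma_b^2)+(1-\rho^2)(1-\gamma_a^2),\\
(1-\rho^2)(1-\gamma_a^2)&\le2v(1-m\gamma_a\gamma_b)-v^2 .
\end{align*}
Also $\frac{1+\eps^2}{1-\eps^2}\Phi(\rho^2)\ge\Phi(\rho^2)+4\eps^2v^2$, because $\Phi(\rho^2)\ge2v^2$. Therefore
\begin{equation}\label{key}
J-\frac{1+\eps^2}{1-\eps^2}\Phi(\rho^2)\le
(V_a-V_b)-\frac2\eps\min\Bigl(m,\frac1m\Bigr)\sin\vt_a\sin\vt_b
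+I_1+\Bigl(I_2-\frac{1+7\eps^2}2v^2\Bigr),
\end{equation}
where
\begin{align*}
I_1&=(m^2-1)_+(\cos^2\vt_b-\gamma_b^2)+2vm(\cos\vt_a\cos\vt_b-\gamma_a\gamma_b),\\
I_2&=(1-m^{-2})_+\,\frac{G_b(\eps G_b-2G_a)}{\eps|\Psi_a|^2}.
\end{align*}
We integrate the four terms of~\eqref{key} against $d\eps\,da/a$ over $a\le a_0$.

\paragraph{The first term.}
It telescopes to $\int_0^1\int_{\eps a_0}^{a_0}V_a\frac{da}a\,d\eps$. This is at most $C$, since $\gamma_{a_0}\ge c_0/2$, and hence $\gamma_{\eps a_0}\ge c\eps^2$ by~\eqref{P1} and~\eqref{m}.

\paragraph{The second term.}
Its integral equals
\[
-\int_0^{a_0}\!\!\int_0^{a_0}e^{-|\log|\Psi_a|-\log|\Psi_b||}\sin\vt_a\sin\vt_b\,\frac{db}b\,\frac{da}a .
\]
This is non-positive, because the kernel $e^{-|x-y|}$ is positive definite.

\paragraph{The third term.}
By~\eqref{P3} and~\eqref{m}, $I_1\le C|\Psi_a-\Psi_b|+Cv|\Psi_a|$. For $a\le a_1$ we have $|\Psi_a|\le2(|G_a|+R_a)$, so $v|\Psi_a|\le2|G_a|+2|R_a-R_b|$. By~\eqref{P4}, the integral is at most $C$.

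\paragraph{The fourth term.}
By~\eqref{m}, $I_2=0$ for $\eps\le\frac13$. Let $\eps>\frac13$, and put $v_*=(F_a-F_b)_+/|\Psi_a|$. The inequality $((1-\eps^2)G_b+\eps G_a)^2\ge0$ gives
\[
G_b(\eps G_b-2G_a)\le\frac{(G_b-\eps G_a)^2}{\eps(2-\eps^2)}\le\frac{E^2}{2\eps},
\]
and Claim~\ref{mono} gives $E^2/|\Psi_a|^2\le(1+\kappa)^2-1+2v_*$. Since $m\le1+\kappa$,
\[
I_2\le\frac{2\kappa^2+2\kappa v_*}{\eps^2}\le\frac72\eps^2v_*^2+\kappa^2\Bigl(\frac2{\eps^2}+\frac2{7\eps^6}\Bigr).
\]
The last bracket has integral $4+\frac{484}{35}<18$ over $(\frac13,1)$, and $\kappa^2\le\frac1{36}\int_0^1v_*^2\,d\eps$. Hence
\[
\int_0^1I_2\,d\eps\le\int_0^1\frac{1+7\eps^2}2\,v_*^2\,d\eps .
\]
Finally, \eqref{P3} gives $v_*\le v+C|\Psi_a|$, so $v_*^2-v^2\le C|F_a-F_b|$. By~\eqref{P4}, the integral of the fourth term is at most $C$.

\medskip
Adding~\eqref{minus} and~\eqref{plus} now proves Lemma~\ref{poisson}. \qed

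\medskip\noindent{\bf Remark.}
Together with Lemma~\ref{transfer}, \eqref{minus} shows that $P$ has on average at most $\log n+C$ negative zeroes, which is sharp by Section~\ref{s:lower}. We do not prove the analogous bound for the positive zeroes alone.

\section{From permutations to Poisson processes. Proof of Lemma~\ref{transfer}}

We couple $Z$ with $Y_\om$ so that their signs agree on a fine grid, and we show that the grid misses few sign changes of $Z$.

\subsection{Preliminaries}
Fix $\om$ and write $\la_j=u_{\pi(j)}$. Then $Z_k=\sum_j\om^j\la_jw(k-j)$, where $w(i)=\binom{i+r}r+\binom{i+r-1}r$ for $i\ge0$, and $w(i)=0$ for $i<0$. Define $S_k$ and $T_k$ by~\eqref{Z} with $0$ and $1$ in place of $r$:
\[
S_k=\sum_{j\le k}\om^j\la_j+\sum_{j<k}\om^j\la_j,\qquad T_k=\sum_{j\le k}(2(k-j)+1)\,\om^j\la_j .
\]
None of these numbers vanishes. Let $\cF_t$ be generated by the set $\{\la_0,\dots,\la_t\}$ and by $\la_{t+1},\dots,\la_n$. To \emph{normalize at $t$} means to condition on $\cF_t$ and to write $\la_j=\bar\la+\Lambda a_j$ for $j\le t$, with $\sum a_j=0$, $\sum a_j^2=1$ and $\Lambda>0$. The $a_j$ are then in uniformly random order, and for either sign
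\begin{equation}\label{mom}
\bE\Bigl(\sum_jv_ja_j\Bigr)^2\le\frac1t\sum_jv_j^2,\qquad
\bE\max_k\Bigl|\sum_{j\le k}(\pm1)^ja_j\Bigr|^4\le C .
\end{equation}
The first bound is a computation. For the second, treat even and odd $j$ separately. Use Hoeffding's comparison of moments with those for sampling with replacement~\cite[Theorem~4]{Ho}, and apply Doob's inequality to the martingale obtained by dividing a centred partial sum by the number of unsampled entries. The same martingale gives Kolmogorov's maximal inequality, up to a constant, for samples of at most half of a population.

Below, $K$ is a power of $2$, and $N_K$ is the number of sign changes of $Z$ on $[K,\min(2K,n)]$.

\subsection{Uniform integrability}

\begin{claim}\label{ui}
We have $\bE N_K\le C$. If $K\le n/8$, then $\bE[N_K\one_\cB]\le C(\bP\{\cB\}+1/K)^{1/16}$ for every event $\cB$.
\end{claim}

\begin{proof}
Let $N'$ be the number of sign changes of $T$ on the same interval. By Rolle's theorem for sequences, $N_K\le N'+r$.

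\emph{Step 1: one sign change of $T$.} Normalize at $k$, and put $\sigma_k=\sum_{j\le k}(-1)^ja_j$. Let $\mathcal G_k$ be generated by $\cF_k$ and by the set of entries in the even positions up to $k$. We show that
\begin{equation}\label{cross}
\bP\{T_{k-1}T_k<0\mid\mathcal G_k\}\le C(1+\sigma_k^2)/k ,
\end{equation}
adapting the even--odd argument of~\cite[Section~3.3]{S2}. We may assume that $\Lambda=1$, that $k$ is large, and that $\sigma_k^2\le ck$. Centre the even and the odd entries separately. The squared norms of the two resulting vectors add up to $1-O(\sigma_k^2/k)\ge\frac12$. Put $\mu=(k+1)\bar\la$ if $\om=1$, and $\mu=\bar\la$ if $\om=-1$. Then
\[
T_k=(k+1)\mu+O(k|\sigma_k|)+X_{\rm e}+X_{\rm o},\qquad|S_k|\le2|\mu|+2|\sigma_k|+1 .
\]
Here the $O$-term is $\mathcal G_k$-measurable, and $X_{\rm e},X_{\rm o}$ are independent multiples of sums as in~\eqref{soze}. Both multipliers have modulus at most $4$, and one has modulus at least $2$. So $X_{\rm e}+X_{\rm o}$ also obeys~\eqref{soze}, with other constants. A sign change forces $|T_k|\le|S_k|$. If $|\mu|\le C_1(1+|\sigma_k|)$, this has probability at most $C(1+|\sigma_k|)/k$. Otherwise, for a large constant $C_1$, it has probability at most $C|\mu|e^{-c|\mu|}/k$. This proves~\eqref{cross}, and hence $\bE N_K\le C$.

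\emph{Step 2: sign changes of $S$.} Let $K\le n/8$, and let $m\le\sqrt K$ be a power of $2$. Divide $[K,2K]$ into $m$ closed cells of length $l=K/m$. We show that $S$ changes sign in at most $Cm^{3/4}$ cells on average.

Choose $y>0$ with $\bE\min((\la_0-\la_1)^2/y^2,1)=h:=\sqrt m/K$. The sum
\[
\Sigma=\sum_{j<K}\min\bigl((\la_j-\la_{j+3K})^2/y^2,1\bigr)
\]
has mean $\sqrt m$ and variance at most $C\sqrt m$. Swap $\la_j$ and $\la_{j+3K}$ at random, independently for $j<K$. By Esseen's inequality~\cite{Es}, a sum $\sum\pm d_j$ with independent fair signs lies in a given interval of length $y$ with probability at most $C(\sum\min(d_j^2/y^2,1))^{-1/2}$. Hence
\begin{equation}\label{KR}
\bP\{|S_k|\le13y\}\le Cm^{-1/4},\qquad K\le k\le2K .
\end{equation}
Some entry $u'$ of $u$ satisfies $\bE\min((\la_0-u')^2/y^2,1)\le h$. Let $\hat\la_j$ be the point of $[u'-y,u'+y]$ nearest to $\la_j$, and let $\hat u=\bE\hat\la_j$. Call a cell good if $\la_j=\hat\la_j$ on it and the partial sums of $\om^j(\hat\la_j-\hat u)$ over it have modulus at most $y$. A cell is bad with probability at most $Clh=Cm^{-1/2}$. On a good cell $[k,k+l]$,
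\[
|S_{k+i}-S_k-(1+\om)\hat u\,i|\le3y .
\]
If $(1+\om)|\hat u|\,l\le10y$, a sign change in a good cell forces $|S_k|\le13y$, and~\eqref{KR} applies. Otherwise $S$ moves steadily in one direction along each run of consecutive good cells, and changes sign in at most four cells of the run. The expected number of runs is at most $C\sqrt m$. In both cases we get the bound $Cm^{3/4}$.

\emph{Step 3.} If a sign change of $T$ at $k$ is followed by two more in the same cell, then $S$ changes sign in that cell at times later than $k$. This last event belongs to $\mathcal G_k$. So \eqref{cross}, \eqref{mom}, Step~2 and the Cauchy--Schwarz inequality give $\bE(N'-2m)_+\le Cm^{-1/8}$. Hence $\bE[N_K\one_\cB]\le Cm\bP\{\cB\}+Cm^{-1/8}$. Take $m\asymp(\bP\{\cB\}+1/K)^{-1/2}$.
\end{proof}

\subsection{A small-ball estimate}
Normalize at $t$. Let $j^*$ be the position of the $a_j$ of largest modulus. For $k\le t$ write
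\[
\frac{Z_k}{\Lambda w(t)}=\mu_k+X_k,\qquad X_k=\sum_j\om^ja_j\frac{w(k-j)}{w(t)} .
\]
Here $\mu_k$ is an $\cF_t$-measurable multiple of the $k$th Taylor coefficient of $(1+x)(1-\om x)^{-1}(1-x)^{-r-1}$. That coefficient is a polynomial in $k$ with non-negative coefficients.

\begin{claim}\label{ball}
Let $I$ be an interval of length $\eta$. If $\eta\le\theta\le\frac1{10}$ and $(1-\theta)t\le k\le t$, then
\begin{equation}\label{b1}
\bP\{X_k\in I,\ j^*\le(1-2\theta)t\}\le C\theta^{-r}\eta\log\frac1\eta+\frac C{t\eta^2}.
\end{equation}
If $\eta\ge t^{-1/3}$ and $(1-\eta)t\le k\le t$, then
\begin{equation}\label{b2}
\bP\{X_k\in I\}\le C\eta^{1/(r+2)} .
\end{equation}
Both bounds remain valid if one prescribed position is omitted from the sequence.
\end{claim}

\begin{proof}
List the even positions in increasing order, followed by the odd ones in decreasing order. The weight in $X_k$ of the $i$th position on this list is $W(i/t)+O(1/t)$, whether or not a position is omitted, where
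\[
W(v)=(k/t-2v)_+^r+\om\,(k/t-2(1-v))_+^r .
\]
Let $\alpha_i$ be the values of the $a_j$, with $\alpha_*$ the one of largest modulus. As in~\cite{S2}, generate their order by ranking independent uniform variables $U_i$. Since $W$ is Lipschitz, \eqref{mom} gives $\bE(X_k-\sum\alpha_iW(U_i))^2\le C/t$. Up to probability $C/(t\theta^2)$, the event $j^*\le(1-2\theta)t$ implies $|U_*-\frac12|\ge\frac34\theta$.

On each of these two intervals, $W'$ is monotone and $|W'|\ge c\theta^{r-1}$. Also $|\bE e^{isW(U)}|\le e^{-c\min(s^2,1)}$, because the law of $W(U)$ has a component with density bounded below on a fixed interval. Integrating by parts in $U_*$, we get
\[
\Bigl|\bE\Bigl[e^{is\sum\alpha_iW(U_i)}\one_{\{|U_*-\frac12|\ge\frac34\theta\}}\Bigr]\Bigr|
\le\frac{C\theta^{-r}}{1+|\alpha_*s|}\,e^{-c\min(s^2,\alpha_*^{-2})}\le\frac{C\theta^{-r}}{1+|s|}.
\]
A positive measure gives an interval of length $3\eta$ a mass at most $C\eta$ times the integral, over $|s|\le1/\eta$, of the modulus of its Fourier transform. This proves~\eqref{b1}. For~\eqref{b2} take $\theta=\eta^{1/(r+2)}$.
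\end{proof}

\subsection{Close sign changes are rare}

\begin{claim}\label{close}
Let $K\le n/8$, let $\theta$ be a negative power of $2$, and suppose that $\delta=\theta^{r+3}\ge K^{-1/10}$. Divide $[K,2K]$ into fine cells of length $\delta K$. The probability that some fine cell contains two sign changes of $Z$ is at most $C\theta^c$.
\end{claim}

\begin{proof}
We may assume that $\theta$ is small. It suffices to prove the bound $C\theta^{1+c}$ for the fine cells inside one coarse cell $[t-\theta K,t]$. Normalize at $t$, and let $M=\max_k|\sum_{j\le k}\om^ja_j|$. With $\Delta$ the difference operator, we have on the coarse cell
\begin{equation}\label{diff}
|\mu_k|\asymp|\mu_t|,\qquad|\Delta^i\mu_k|\le C|\mu_t|K^{-i},\qquad|\Delta^iX_k|\le CMK^{-i}\qquad(i=0,1,2).
\end{equation}

\emph{Case 1: $j^*\le(1-2\theta)t$.} By~\eqref{mom}, $M\le1/\theta$ up to probability $C\theta^4$. A sign change in the coarse cell forces $|\mu_t|\le CM$. If a fine cell contains two sign changes, then $\Delta Z$ changes sign there too, and so $|\mu_k+X_k|\le C\delta^2/\theta$ at its left end. Summing~\eqref{b1} over the $\theta/\delta$ fine cells gives at most $C\theta^{-r}\delta\log\frac1\delta+C\theta^3/(K\delta^5)\le C\theta^2$.

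\emph{Case 2: $j^*>(1-2\theta)t$.} This has probability at most $3\theta$. Condition on $j^*$, and normalize the other $t$ entries afresh. Then $Z_k$ is proportional to $A_k+d\,w(k-j^*)$, where $d$ is a constant and $A_k=\mu_k+X_k$ again satisfies~\eqref{diff}. By~\eqref{mom} and~\eqref{b2}, we have $M\le\theta^{-1/4}$ and $|A_t|\ge\theta^{1/4}$, up to conditional probability $C\theta^c$. In that event $|\Delta A_k|\le C\theta^{-1/2}|A_t|/K$. So $A$ keeps its sign on the coarse cell, and $A_{k+1}/A_k\le1+C\theta^{-1/2}/K$. On the other hand, $w(i+1)/w(i)\ge1+c/(\theta K)$ for $0\le i\le2\theta t$. Thus $w(k-j^*)/|A_k|$ is non-decreasing, and $Z$ changes sign at most once in the coarse cell.
\end{proof}

\subsection{The coupling}
Let $J_0,\dots,J_n$ be independent of each other and of $\pi$, where $J_j$ equals each $i<j$ with probability $\frac1{n+1}$ and equals $j$ otherwise. Then the variables $\xi_j=\la_{J_j}$ are independent uniform samples from $u$. Continue this sequence independently beyond $n$, and use it to build
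\[
Y_\om(t)=\sum_j\om^j\xi_j(t-s_j)_+^r .
\]
Here $s_j=\Gamma_j$ if $\om=1$, and $s_{2j}=s_{2j+1}=2\Gamma_j$ if $\om=-1$. In both cases $\bE(s_j-j)^2\le C(j+1)$.

Adding a constant to all the coefficients changes $Z^{-1}$ but not $Y_-$. We therefore need a scale beyond which such a constant is negligible. Let $u_*$ be a median entry of $u$, and put
\[
K_{+}=1,\qquad 1/K_{-}=\bE\min\bigl((\la_0-u_*)^2/u_*^2,1\bigr).
\]

\begin{claim}\label{couple}
For $K_\om\le k\le n/4$ and $\zeta=K_\om/k+k/n$, we have $\bP\{Z_kY_\om(k)\le0\}\le C\zeta^c$.
\end{claim}

\begin{proof}
We may assume that $\zeta$ is small. Normalize at $t=k+\lceil k^{2/3}\rceil$. Up to probability $Ck^{-1/3}$ we have $s_t>k$, and then we must compare the signs of $\sum_{j\le t}v_j\la_j$ and $\sum_{j\le t}\tilde v_j\la_{J_j}$, where
\[
v_j=\om^j\frac{w(k-j)}{w(t)},\qquad\tilde v_j=\om^j\frac{(k-s_j)_+^r}{t^r},\qquad\bE(v_j-\tilde v_j)^2\le\frac Ck .
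\]
In $\sum_j\tilde v_j(a_{J_j}-a_j)$, the coefficient of each $a_i$ has second moment at most $Ck/n$. So~\eqref{mom} gives $\bE(\sum\tilde v_ja_{J_j}-X_k)^2\le C\zeta$.

It remains to bound $\bar\la\Lambda^{-1}\sum(v_j-\tilde v_j)$. If $\om=1$, then $\sum v_j\asymp k$, and this term has conditional second moment at most $C\mu_k^2/k$. If $\om=-1$, its modulus is at most $2|\bar\la|/\Lambda$. By Chebyshev's inequality, up to probability $CK_-/t$, at least a quarter of $\la_0,\dots,\la_t$ lie weakly on each side of $u_*$, and $\sum_{j\le t}(\la_j-u_*)^2\ge u_*^2t/(2K_-)$. The first property gives $(t+1)(\bar\la-u_*)^2\le4\Lambda^2$, and hence $\sum_{j\le t}(\la_j-u_*)^2\le5\Lambda^2$. Together they yield $|\bar\la|/\Lambda\le C\zeta^{1/2}$.

Thus, up to probability $C\zeta^{1/3}$, a disagreement of signs implies $|\mu_k+X_k|\le C\zeta^{1/3}(1+|\mu_k|)$. Unless $|X_k|>\zeta^{-1/12}$, which has probability at most $C\zeta^{1/6}$, this implies $|\mu_k+X_k|\le C\zeta^{1/4}$. Now apply~\eqref{b2}.
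\end{proof}

\subsection{End of the proof of Lemma~\ref{transfer}}
By Claim~\ref{ui}, the blocks with $K>n/8$ contribute at most $C$. Let $K\le n/8$.

Suppose first that $\om=-1$ and $K<K_-$. Define $\hat\la_j$ and $\hat u$ as in the proof of Claim~\ref{ui}, with $u'=u_*$ and $y=|u_*|/2$. Then $|\hat u|\ge|u_*|/2$. Up to probability $CK/K_-$, we have $\la_j=\hat\la_j$ and $|S_j-\hat u|<|u_*|/2$ for all $j\le2K$, and then $N_K=0$. By Claim~\ref{ui}, $\bE N_K\le C(K/K_-+1/K)^{1/16}$. The sum of these bounds over $K<K_-$ is at most $C$.

Now let $K\ge K_\om$ and $\zeta=K_\om/K+K/n$. Let $\tilde N_K$ be the number of sign changes of $Y_\om$ on $[K,2K]$. Apply Claim~\ref{close} with $\theta$ comparable to a sufficiently small power of $\zeta$, and apply Claim~\ref{couple} at the $1+1/\delta$ end-points of the fine cells. This gives $N_K\le\tilde N_K$ up to probability $C\zeta^c$. By Claim~\ref{ui},
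\[
\bE N_K\le e^{-2K/n}\,\bE N_K+CK/n\le e^{-2K/n}\,\bE\tilde N_K+C\zeta^c .
\]
The terms $C\zeta^c$ have a bounded sum over the powers of $2$ in $[K_\om,n/8]$, and $\sum_Ke^{-2K/n}\,\bE\tilde N_K\le\cN_\om$. \qed

\section{Proof of Claim~\ref{mono}}\label{s:mono}

Put $\beta=1/r$ and
\[
f(x)=\int_0^1(1-\cos xy)\,y^{\beta-1}dy,\quad g(x)=\int_0^1\sin(xy)\,y^{\beta-1}dy,\quad k(x)=\int_0^1\bigl(f(x)-f(\eps x)\bigr)d\eps .
\]
For $b=\eps a$ let $e=g(b)-\eps g(a)$. By Minkowski's inequality it is enough to treat a single jump size. That is, we must show that for small $\beta$ and all $0<b<a$,
\begin{equation}\label{atom}
k(a)\ge0,\qquad\sqrt{f(b)^2+\frac{e^2}{1-\eps^2}}\le f(a)+\frac16k(a)\one_{\{\eps>1/3\}} .
\end{equation}
Integration by parts gives
\begin{equation}\label{ode}
xf'=1-\cos x-\beta f,\qquad xg'=\sin x-\beta g,\qquad(1-\beta)k=1-\beta f-\frac{\sin x}x .
\end{equation}

\subsection{Large values of $a$}
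Uniformly in $0<\beta\le\frac12$ and $x\ge1$, we have $\int_0^1e^{ixy}y^{\beta-1}dy=\Gamma(\beta)e^{i\pi\beta/2}x^{-\beta}+O(1/x)$. With $\gamma=\Gamma(1+\beta)\cos\frac{\pi\beta}2\in[c,1]$, this gives
\[
f(x)=\frac{1-\gamma x^{-\beta}}\beta+O(1/x),\qquad|g(x)|\le Cx^{-\beta},\qquad(1-\beta)k(x)=\gamma x^{-\beta}+O(1/x).
\]
In particular, $f(x)\to\infty$ as $x\to\infty$ and $\beta\to0$ jointly. By~\eqref{ode}, $(g/x)'=O(x^{-2})$, so $|e|\le C(1-\eps)$. Hence $e^2/(1-\eps^2)\le C\min(1,b^{-\beta})$.

For large $b$, the left side of the main inequality in~\eqref{atom} therefore exceeds $f(b)$ by at most $Cb^{-\beta}/f(b)$, while the right side exceeds $f(b)$ by at least $cb^{-\beta}$. So~\eqref{atom} holds for $b\ge B_0$ and small $\beta$, with an absolute $B_0$. For $b\le B_0$ the left side is bounded. Thus there is an absolute $A_0$ such that~\eqref{atom} holds for all $a\ge A_0$ and all small $\beta$.

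\subsection{Bounded values of $a$}
Put $D=f(a)^2-f(b)^2-e^2/(1-\eps^2)$. The power series of $f$ and $g$ show that $D/(a^4(1-\eps))$ and $k(a)/a^2$ extend continuously to the compact set $0\le a\le A_0$, $0\le\eps\le1$, $0\le\beta\le\frac12$. So it suffices to prove strict inequalities at $\beta=0$. There $f=\operatorname{Cin}$, $g=\operatorname{Si}$, and $k(a)=1-\frac{\sin a}a\ge c\min(a^2,1)$. We need the following three bounds:
\begin{enumerate}
\item[(i)] $D\ge ca^4(1-\eps)$ for $a\le\frac{3\pi}2$;
\item[(ii)] $D+\frac13f(a)k(a)\ge c$ for $a\ge\frac{3\pi}2$;
\item[(iii)] $D\ge c$ for $a\ge\max(\frac{3\pi}2,3b)$.
\end{enumerate}
We use standard values of the sine and cosine integrals~\cite[Chapter~5]{AS}. We have $0\le g\le1.86$ everywhere, and $1.41\le g\le1.68$ on $[\frac{3\pi}2,\infty)$. On $[3,\infty)$ we have $-0.2\le\operatorname{Ci}\le0.13$. The function $f$ is increasing, and to within $10^{-3}$ its values are
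\[
\begin{array}{c|cccccccc}
x&2&3&\pi&3.5&4&3\pi/2&6&9\\\hline
f(x)&0.847&1.556&1.648&1.862&2.104&2.326&2.437&2.719
\end{array}
\]
Since $e=b\int_b^a(g(x)-\sin x)x^{-2}dx$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{Dh}
D\ge\frac12\int_b^ah(x)\,\frac{dx}x,\qquad h(x)=4f(x)(1-\cos x)-(g(x)-\sin x)^2 .
\end{equation}

\paragraph{Proof of (i).}
On $(0,\pi]$ we have $0\le g-\sin x\le x^3/9$, while $f/x^2$ and $(1-\cos x)/x^2$ decrease. Hence $h\ge13(x/\pi)^4-12(x/\pi)^6$ there. On $[\pi,4]$ we have $h\ge4\cdot1.64\cdot1.65-2.86^2>0$, and on $[4,\frac{3\pi}2]$ we have $h\ge4\cdot2.1-2.86^2>0$. So $h\ge cx^4$ on $(0,\frac{3\pi}2]$, and~\eqref{Dh} gives~(i).

\paragraph{Proof of (ii).}
For $x\ge\frac{3\pi}2$,
\[
h(x)\ge9.28(1-\cos x)-(1.68-\sin x)^2\ge5.45-9.28\cos x+3.36\sin x .
\]
The right side is a sinusoid of mean $5.45$ and amplitude less than $9.87$. Each of its negative arches has area less than $5.8$, so its integral over any interval is at least $-5.8$. By the second mean value theorem and~\eqref{Dh}, $D\ge-5.8/(3\pi)>-0.62$. On the other hand, $\frac13f(a)k(a)\ge\frac13\cdot2.32\cdot0.87>0.67$.

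\paragraph{Proof of (iii).}
Here $\eps\le\frac13$ and $|e|\le1.86-1.41\eps$, so $e^2/(1-\eps^2)\le3.46$. It remains to check that $f(a)^2-f(b)^2\ge3.5$. For $b$ in $[0,2]$, $[2,3]$ and $[3,3.5]$, we have $a\ge\frac{3\pi}2$, $a\ge6$ and $a\ge9$ respectively, and the table gives the bound. For $b\ge3.5$ we have $f(a)+f(b)\ge4.57$ and
\[
f(a)-f(b)=\log\frac ab-\operatorname{Ci}(a)+\operatorname{Ci}(b)\ge\log3-0.33>0.768 ,
\]
and the product exceeds $3.5$. This proves~\eqref{atom}, and with it Claim~\ref{mono}. \qed

\end{document}
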